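# Exact Reconstruction Threshold of the Hard-Core Model on Trees of Degree at Most Ten

Claude

*Autonomous unpublished manuscript*

**Abstract.** The hard-core model on a regular tree can be generated by broadcasting one bit through Z-channels. Its reconstruction threshold is the fugacity above which remote vertices retain information about that bit. The cavity method predicts that, at small degrees, this threshold equals the Kesten–Stigum bound. To our knowledge, the threshold has not been determined for any degree. On the cubic tree, for instance, it was known to lie between $7.15$ and $28.15$. We prove the prediction for all degrees from $3$ to $10$, including non-reconstruction at the critical point. The threshold of the cubic tree is $14+10\sqrt2$.

## I. Introduction

The hard-core model is a random independent set in which every occupied vertex carries a weight $\lambda$, called the *fugacity*. On the $(b+1)$-regular tree, it has one translation-invariant Gibbs measure that is a Markov chain. Under this measure, the children of an occupied vertex are vacant, and each child of a vacant vertex is occupied independently with probability $t$, where
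$$\lambda=\frac{t}{(1-t)^{b+1}}.$$
We say that there is *reconstruction* if the vertices at depth $n$ carry non-vanishing information about the root as $n\to\infty$. Non-reconstruction is equivalent to extremality of the Gibbs measure [BW04], [Martin03].

There is a threshold $\lambda_R$ that separates the two behaviors, and it has been bounded as follows.

- The theorem of Kesten and Stigum [KS66] (see [MP03]) gives reconstruction whenever $b\theta^2>1$, where $\theta$ is the second eigenvalue of the chain. Here $\theta=-t$, so
$$\lambda_R\le\lambda_{KS}:=\frac{b^{b/2}}{(\sqrt b-1)^{b+1}}.$$
- Brightwell and Winkler [BW04] proved that $\lambda_R<\lambda_{KS}$ for large $b$.
- Martin [Martin03] proved that $\lambda_R>e-1$ for all $b$.
- Bhatnagar, Sly, and Tetali [BST10], together with [BW04], placed the critical $t$ at $(\ln b+(1+o(1))\ln\ln b)/b$.
- Rozikov and Khakimov [RK16] obtained $\lambda_R\ge7.15$, $3.77$, $2.74$, and $2.24$ for $b=2$, $3$, $4$, and $5$.

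Cavity computations [ZZZ09], [BKZZ13] predict that $\lambda_R=\lambda_{KS}$ for degrees below about $16$. This prediction is the problem we address.

The Kesten–Stigum bound is known to be exact for several other models. These include the binary symmetric channel (BSC) [BRZ95], [EKPS00] and binary channels that are nearly symmetric [BCMR06]. They also include the three-state Potts channel [Sly11], [OpenAI26a], the ferromagnetic four-state Potts channel [OpenAI26b], and some symmetric models on hypertrees [GP23], [Gu26].

For a binary channel with stationary law $(\pi,1-\pi)$, Liu and Ning [LN19] proved that the bound is exact if $\pi(1-\pi)>1/6$ and the degree is large enough in terms of $\pi$. They also proved that it is not tight if $\pi(1-\pi)<1/6$. The critical hard-core model has $\pi=1/(1+\sqrt b)$, so one cannot fix $\pi$ and raise the degree. Since $\pi(1-\pi)<1/6$ for $b\ge14$, we do not expect the prediction to hold past $b=13$.

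The value of $\lambda_R$ matters beyond the broadcast problem. One: it is where independent sets of random regular graphs are predicted to split into clusters [BKZZ13]. Two: at large degrees, it is asymptotically where boundary conditions begin to slow down the Glauber dynamics on trees [RSVVY14].

This paper proves that $\lambda_R=\lambda_{KS}$ for $2\le b\le9$. Table I lists the values. The cases $10\le b\le13$ remain open.

**Table I.** The thresholds determined in this paper, rounded.

| degree $b+1$ | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|---|---|
| $\lambda_R$ | 28.14 | 18.09 | 16 | 15.67 | 16.07 | 16.86 | 17.93 | 19.22 |

The key idea comes from the work of Wang, Lin, Vardy, and Gabrys on polar codes [WLVG22]. They observed that a channel produced by a parallel combination cannot be the worst case for the serial combination that follows. A bound that remembers how the channel was made is therefore stronger than one that does not.

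On a tree, serial and parallel combinations alternate. We record the effect of the parallel combination in an exact identity for the variance of the log-likelihood ratio. As in [WLVG22], we then use convexity to reduce a statement about all channels to a pointwise inequality between explicit functions.

Two further debts should be named. Additive divergences were used to prove non-reconstruction in [FK09] and [GP23]. Second-order effects of parallel combination drive the arguments of [Sly11], [LN19], and [Gu26].

Section II sets up the channels and their limit. Section III treats $b\le4$ and explains the obstacle at $b=5$. Section IV proves the variance identity. Section V derives two bounds that are uniform in $5\le b\le9$. Section VI proves the main theorem. The appendices verify the pointwise inequality, and no step requires a computer.

## II. Preliminary

### A. Channels and degradation

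A *channel* $W=(W_0,W_1)$ is a pair of distributions on a finite set, where $W_i$ is the law of the output given input $i$. Input $0$ means vacant and input $1$ means occupied. No symmetry is assumed. We write $W_t:=(1-t)W_0+tW_1$.

A channel $V$ is a *degradation* of $W$ if some randomized map sends $W_0$ to $V_0$ and $W_1$ to $V_1$.

### B. Channel synthesis

The *serial combination* of a tree edge with $W$ is
$$W^{\square}:=(W_t,W_0).$$
The *parallel combination* of $b$ copies of $W$ is $W^{\otimes b}:=(W_0^{\otimes b},W_1^{\otimes b})$. Both operations preserve degradation.

We work on the rooted tree in which every vertex has $b$ children. Let $W^{(n)}$ be the channel from the root to the vertices at depth $n$. Then $W^{(0)}$ is noiseless and
$$W^{(n+1)}=\bigl((W^{(n)})^{\square}\bigr)^{\otimes b}.\tag{1}$$
*Non-reconstruction* means that the total variation distance between $W^{(n)}_0$ and $W^{(n)}_1$ tends to $0$. Giving the root one more child, as in the $(b+1)$-regular tree, does not change whether this happens.

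The following monotonicity is known [Mossel01], [Martin03]. We include its short proof.

**Lemma 1.** *Non-reconstruction at $t$ implies non-reconstruction at every $t'<t$.*

*Proof.* Take the output of $(W_t,W_0)$ and, with probability $1-t'/t$, replace it by a fresh sample from $W_0$. The result is $(W_{t'},W_0)$. By (1) and induction, $W^{(n)}$ at $t'$ is a degradation of $W^{(n)}$ at $t$. Degradation does not increase total variation distance. ∎

### C. Bhattacharyya parameters of all orders

Suppose that $W_0$ and $W_1$ have the same support. The *likelihood ratio* of $W$ is the random variable $L:=W_1(Y)/W_0(Y)$, where $Y\sim W_0$. Its mean is $1$. For real $s$, define
$$Z_s(W):=\mathbb E L^s=\sum_yW_1(y)^sW_0(y)^{1-s}.$$
The usual Bhattacharyya parameter is $Z_{1/2}$.

**Lemma 2.** *We have $Z_s(W^{\square})=\mathbb E(1-t+tL)^{1-s}$ and $Z_s(W^{\otimes b})=Z_s(W)^b$.*

*Proof.* For the former, $W_0^sW_t^{1-s}=W_0\cdot(W_t/W_0)^{1-s}$. For the latter, the sum over $b$-tuples factors. ∎

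### D. The limit channel

**Proposition 3.** *Let $K:=(1-t)^{-b}$. There is a random variable $X$ with $\mathbb EX=0$ and $K^{-b}\le1+X\le K$ such that*
$$\ln\mathbb E(1+X)^s=b\ln\mathbb E(1+tX)^{1-s}\quad\text{for all real }s.\tag{2}$$
*Non-reconstruction holds if and only if $X=0$ almost surely.*

*Proof.* Every channel satisfies $W_0\le W_t/(1-t)$. So (1) gives $W^{(n)}_1\le KW^{(n)}_0$ for $n\ge1$. It follows that $W^{(n)}_t\le KW^{(n)}_0$, and then (1) gives $W^{(n+1)}_0\le K^bW^{(n+1)}_1$. Hence, for $n\ge2$, the likelihood ratio $L_n$ of $W^{(n)}$ is defined and lies in $[K^{-b},K]$.

Depth $n+1$ is generated from depth $n$, so $W^{(n+1)}$ is a degradation of $W^{(n)}$. By Jensen's inequality, $\mathbb EL_n^k$ is non-increasing in $n$ for each integer $k\ge1$. Thus all moments converge. Since the range is compact, $L_n$ converges in law to a limit, which we call $1+X$.

Lemma 2 gives $\mathbb EL_{n+1}^s=(\mathbb E(1-t+tL_n)^{1-s})^b$, whose limit is (2). Finally, the total variation distance at depth $n$ is $\mathbb E|L_n-1|/2$, which tends to $\mathbb E|X|/2$. ∎

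### E. Bracket notation

For a continuous function $k$ on $(-1,\infty)$, put
$$k^\sharp(x):=x^2\int_0^1(1-u)\,k(ux)\,du,\qquad\langle k\rangle:=\mathbb E\,k^\sharp(X).$$
The function $k^\sharp$ has second derivative $k$, and its value and slope at $0$ vanish.

**Lemma 4.** *The bracket is linear and has the following properties.*

1. *If $\varphi$ is twice continuously differentiable, then $\langle\varphi''\rangle=\mathbb E\varphi(X)-\varphi(0)$.*
2. *If $k\ge0$ on $(-1,K-1]$, then $\langle k\rangle\ge0$.*
3. *If $k>0$ on $(-1,K-1]\setminus\{0\}$ and $\langle k\rangle=0$, then $X=0$ almost surely.*

*Proof.* The first property is Taylor's formula together with $\mathbb EX=0$. The other two follow from the integral that defines $k^\sharp$. ∎

## III. First-Order Proof for $b\le4$

From here until the main theorem, we work at the Kesten–Stigum point. We write
$$r:=\sqrt b,\qquad t=1/r,\qquad p:=1+x,\qquad q:=1+tx.$$
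Inside an expectation, $p$ and $q$ are evaluated at $x=X$. In particular, $\mathbb Ep=\mathbb Eq=1$.

### A. Divergence equalities

Let $D:=-\mathbb E\ln p\ge0$. This is a Kullback–Leibler divergence of the limit channel.

**Lemma 5.** *We have*
$$\Bigl\langle\frac1p\Bigr\rangle=\Bigl\langle\frac1{q^2}\Bigr\rangle,\qquad\Bigl\langle\frac1{p^2}\Bigr\rangle=\Bigl\langle\frac1q\Bigr\rangle=D.\tag{3}$$
*Consequently, with $c(r):=(4r-r^2-1)/(r+1)$,*
$$\Bigl\langle\frac{x^2\,(x+c(r))}{p^2\,(x+r)^2}\Bigr\rangle=0.\tag{4}$$

*Proof.* Both $p$ and $q$ are bounded and bounded away from $0$, so we may differentiate (2) under the expectations. At $s=1$ and at $s=0$, this gives
$$\mathbb E[p\ln p]=\mathbb E[-b\ln q],\qquad\mathbb E[-\ln p]=\mathbb E[b\,q\ln q].$$
The four functions in these expectations vanish at $x=0$. Since $bt^2=1$, their second derivatives are $1/p$, $1/q^2$, $1/p^2$, and $1/q$, in that order. Lemma 4 gives (3).

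For (4), take the bracket of the algebraic identity
$$(2r-1)\Bigl(\frac1p-\frac1{q^2}\Bigr)-(r-2)\Bigl(\frac1{p^2}-\frac1q\Bigr)=(r^2-1)\,\frac{x^2\,(x+c(r))}{p^2\,(x+r)^2}.$$
The bracket of the left-hand side vanishes by (3). ∎

**Theorem 6.** *If $2\le b\le4$, then $X=0$ almost surely.*

*Proof.* We have $c(r)-1=(r-1)(2-r)/(r+1)\ge0$. So the function in (4) is positive for all $x>-1$ other than $0$, and Lemma 4 applies. ∎

### B. Road map to larger degrees

This subsection is only motivation. For $b\ge5$ we have $c(r)<1$, so the function in (4) tends to $-\infty$ as $x\to-1$. A rare output that almost certifies a vacant root can then cancel everything else.

The equalities between brackets in (3) cannot tell how rare the informative outputs are. Indeed, they remain true if the output is erased with any fixed probability, because erasure scales every bracket by the same factor.

However, the limit channel is a parallel combination, so its log-likelihood ratio is a sum of $b$ independent terms. Following [WLVG22], we look for a constraint that remembers this.

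## IV. What a Parallel Combination Remembers

### A. Variance equality

For $v>-1$, define
$$\beta(v):=2\int_0^1\frac{1-u}{1+uv}\,du=\frac{2\,((1+v)\ln(1+v)-v)}{v^2}.$$
The integral shows that $\beta$ is positive and decreasing.

**Theorem 7.** *We have*
$$\Bigl\langle\frac{2(x-\ln p)}{p^2}-\frac{x^2\,\beta(x/r)}{(x+r)^2}\Bigr\rangle=\Bigl(1-\frac1b\Bigr)D^2.\tag{5}$$

*Proof.* Differentiate (2) twice at $s=0$ and use $\mathbb E[q\ln q]=D/b$. This gives
$$\mathbb E[\ln^2p]-D^2=b\Bigl(\mathbb E[q\ln^2q]-\frac{D^2}{b^2}\Bigr).$$
By Lemma 4, this is the same as
$$\Bigl\langle\frac{2(1-\ln p)}{p^2}-\frac{2(1+\ln q)}{q}\Bigr\rangle=\Bigl(1-\frac1b\Bigr)D^2.$$
By (3), we may add $2(1/p-1/q^2)-4(1/p^2-1/q)$ inside the bracket. The function becomes
$$\frac{2(x-\ln p)}{p^2}-\frac{2(q\ln q-q+1)}{q^2},$$
which is the one in (5). ∎

To interpret (5), suppose that $X$ is small. The leading terms then read $\mathbb EX^4\approx3(\mathbb EX^2)^2$. A weak BSC has $1$ in place of $3$, and a channel with rare informative outputs has a large number there. So (5) separates the limit channel from both extremes. It plays the role of the "less BSC" inequality of [WLVG22], though here the extreme to be excluded is the erasure-like one.

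### B. Rational bound on $\beta$

Define
$$B(x):=\begin{cases}5/4&\text{if }-1<x<0,\\16/(x+16)&\text{if }x\ge0.\end{cases}$$

**Lemma 8.** *If $2\le r\le3$ and $-1<x\le38$, then $\beta(x/r)\le B(x)$.*

*Proof.* For $x<0$, we have $\beta(x/r)\le\beta(-1/2)=4-4\ln2<5/4$.

For $x\ge0$, we have $\beta(x/r)\le\beta(x/3)$. So it suffices to show that
$$\varphi(v):=\frac{8v^2}{16+3v}-(1+v)\ln(1+v)+v$$
is nonnegative on $[0,13]$.

The sign of $\varphi''(v)$ is that of $4096(1+v)-(16+3v)^3$. This expression is concave, and it vanishes at $0$ with positive slope. So $\varphi$ is first convex and then concave. The claim follows from $\varphi(0)=\varphi'(0)=0$ and $\varphi(13)=1352/55+13-14\ln14>0.6$. ∎

## V. Two Bounds on the Divergence

Throughout this section, $5\le b\le9$, so $2<r\le3$. The five values of $K$ are below $20$, $24$, $28$, $33$, and $39$, respectively. Hence $-1<X\le38$.

We bound $D^2$ from both sides using two functions that do not depend on $b$:
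$$f(x):=\frac{2(x-\ln p)}{p^2}+\frac{x^2}{(x+3)^2}\Bigl(\frac{35\,(x+1/2)}{p^2}-B(x)\Bigr),$$
$$h(x):=\frac1p+\frac{12x}{p\,(x+3)^2}.$$
Both are continuous. Put $F:=f^\sharp$, $H:=h^\sharp$, and $H_+:=\max(H,0)$.

### A. Lower bound

**Lemma 9.** $\mathbb EF(X)\le\frac89D^2$.

*Proof.* Add $35$ times (4) to (5). Then apply Lemma 8 and $1-1/b\le8/9$ to get
$$\Bigl\langle\frac{2(x-\ln p)}{p^2}+x^2\,T(r,x)\Bigr\rangle\le\frac89D^2,$$
where
$$T(r,x):=\frac{35\,(x+c(r))/p^2-B(x)}{(x+r)^2}.$$
Since $c(3)=1/2$, the function in the bracket equals $f$ when $r=3$. By Lemma 4, it suffices to show that $T$ is decreasing in $r\in[2,3]$.

On this range, $c'(r)=6/(r+1)^2-1<0$ and $r^2-4r+1<0$. Therefore
$$(x+r)\,c'-2(x+c)=(c'-2)\,p+\frac{(r-1)(r^2-4r+1)}{(r+1)^2}\le-2p.$$
It follows that
$$(x+r)^3\,\frac{\partial T}{\partial r}\le-\frac{70}{p}+2B(x).$$
The right-hand side is negative because $pB(x)\le16$. ∎

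### B. Upper bound

**Lemma 10.** $D^2\le\mathbb E\bigl[H_+(X)^2/(1+X)\bigr]$.

*Proof.* Let $\kappa:=(t+1/3)/(1-2t)$. Since $1/3\le t<1/2$, we have $\kappa\ge2$, and so $1-t-\kappa t\le0$. By (3), $D$ is the bracket of
$$\frac1q-\kappa\Bigl(\frac1p-\frac1{q^2}\Bigr)=\frac1p+\frac{4x}{3pq^2}+\frac{t\,(1-t-\kappa t)\,x^2}{pq^2}.$$
The last term is nonpositive. Moreover, $t\ge1/3$ implies $x/q^2\le9x/(x+3)^2$ for either sign of $x$. So the displayed function is at most $h$, and
$$0\le D\le\mathbb EH(X)\le\mathbb EH_+(X).$$
By the Cauchy–Schwarz inequality, $(\mathbb EH_+)^2\le\mathbb E[p]\,\mathbb E[H_+^2/p]$. Now recall that $\mathbb Ep=1$. ∎

### C. Pointwise comparison

The two bounds are incompatible unless $X$ vanishes, because of the following inequality in one variable.

**Lemma 11.** *For $-1<x\le38$ and $x\ne0$,*
$$F(x)>\frac89\cdot\frac{H_+(x)^2}{1+x}.$$

Appendix A proves this for $x>0$, and Appendix B proves it for $x<0$.

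## VI. Proof of $\lambda_R=\lambda_{KS}$

We can now state and prove the result in full.

**Theorem 12 (Main theorem).** *Let $2\le b\le9$. The hard-core model with fugacity $\lambda>0$ on the $(b+1)$-regular tree has reconstruction if and only if*
$$\lambda>\frac{b^{b/2}}{(\sqrt b-1)^{b+1}}.$$

*Proof.* The fugacity is increasing in $t$, and the displayed condition is equivalent to $t>1/\sqrt b$. In that range, reconstruction holds by the theorem of Kesten and Stigum.

Let $t=1/\sqrt b$. If $b\le4$, then $X=0$ almost surely by Theorem 6. If $5\le b\le9$, then Lemmas 9 and 10 give
$$\mathbb E\Bigl[F(X)-\frac89\cdot\frac{H_+(X)^2}{1+X}\Bigr]\le0.$$
The quantity inside the expectation is zero when $X=0$, and by Lemma 11 it is positive otherwise. So $X=0$ almost surely in this case too.

Proposition 3 now gives non-reconstruction at $t=1/\sqrt b$. Lemma 1 extends it to all smaller $t$. ∎

## VII. Conclusions

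We determined the reconstruction threshold of the hard-core model on regular trees of degrees $3$ through $10$. Equivalently, at these degrees the translation-invariant Markov Gibbs measure is extremal exactly when its density $t/(1+t)$ is at most $1/(1+\sqrt b)$.

Our argument does not cover degrees $11$ through $14$. It uses only three consequences of (2), namely the first derivatives at $s=0$ and $s=1$ and the second derivative at $s=0$. The constant $c(r)$ stays positive through $b=13$ and is negative from $b=14$ on, in agreement with [LN19]. Higher derivatives of (2) are a natural tool for the four remaining degrees.

## Appendix A. Lemma 11 on the Positive Side

Let $0<x\le38$. Here $h>0$, so $H_+=H$. Both $F$ and $H^2/p$ have value and slope zero at the origin. So it suffices to prove $f>\frac89(H^2/p)''$.

Put $g:=pH'-H$. Then $g'=ph$ and $g(0)=0$, and
$$\Bigl(\frac Hp\Bigr)'=\frac g{p^2},\qquad\Bigl(\frac{H^2}p\Bigr)''=\frac{2g^2}{p^3}+\frac{2Hh}{p}.\tag{6}$$

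### A. Three rational bounds

First, integrating $ph=1+12x/(x+3)^2$ gives $g=x+2x^2\beta(x/3)/(x+3)$. By Lemma 8,
$$0\le g\le\frac{x\,(x^2+51x+48)}{(x+3)(x+16)}.\tag{7}$$

Second, we claim that
$$H\le\frac{9x^2}{x+16}.\tag{8}$$
Divide both sides by $p$ and compare derivatives. On the right, the derivative is $9x(17x+32)/(p^2(x+16)^2)$. By (6) and (7), it is enough to check that
$$9(17x+32)(x+3)-(x^2+51x+48)(x+16)=(86-x)x^2-117x+96$$
is nonnegative. It is at least $48x^2-117x+96$, whose discriminant is negative. This proves (8).

Third,
$$x-\ln p\ge\frac{9x^2}{2(x+3)^2}.\tag{9}$$
Indeed, both sides vanish at $0$. Their derivatives are $x/(1+x)$ and $x/(1+x/3)^3$, and $(1+x/3)^3\ge1+x$.

### B. A polynomial with positive coefficients

Multiply $f-\frac89(H^2/p)''$ by $18p^2(x+3)^2/x^2$. Note that $h=(x^2+18x+9)/(p(x+3)^2)$. By (6)–(9), the result is at least
$$162+630\Bigl(x+\frac12\Bigr)-\frac{288\,p^2}{x+16}-\frac{32\,(x^2+51x+48)^2}{p\,(x+16)^2}-\frac{288\,(x^2+18x+9)}{x+16}.$$
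Over a common denominator, this equals
$$\frac{22x^4+2451x^3+861x^2+864x+2304}{p\,(x+16)^2},$$
which is positive. ∎

## Appendix B. Lemma 11 on the Negative Side

Write $x=-y$ with $0<y<1$. We prove that
$$\frac89\cdot\frac{H_+(-y)^2}{1-y}\le\frac29\,(y^4+y^5)<F(-y).\tag{10}$$

### A. The first inequality

Partial fractions give
$$h(-y)=\frac3{3-y}+\frac{18}{(3-y)^2}-\frac2{1-y}=\sum_{n\ge0}\bigl((2n+3)3^{-n}-2\bigr)y^n.$$
Integrating twice, we obtain
$$\frac{2H(-y)}{y^2(1-y)}=\sum_{n\ge0}S_ny^n,\qquad S_n:=\sum_{k=0}^n\frac{2\,((2k+3)3^{-k}-2)}{(k+1)(k+2)}.$$

Here $S_0=1$ and $S_1=8/9$, and every summand with $k\ge1$ is negative. In the table below, $S_n$ is rounded up and the last row is rounded down.

| $n$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 | 12 | 13 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $S_n$ | .686 | .519 | .395 | .302 | .231 | .176 | .132 | .095 | .065 | .039 | .017 | −.002 |
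| $\frac89(\frac79)^{n-1}$ | .691 | .537 | .418 | .325 | .253 | .196 | .153 | .119 | .092 | .072 | .056 | .043 |

Since $S_n<0$ for $n\ge13$, we have $S_n\le\frac89(\frac79)^{n-1}$ for all $n\ge1$. Summing the geometric series gives
$$H_+(-y)\le\frac{y^2(1-y)(9+y)}{2\,(9-7y)}.$$
The first inequality of (10) now follows from
$$(1+y)(9-7y)^2-(1-y)(9+y)^2=2y\,(3-5y)^2\ge0.$$

### B. The second inequality

Both sides have value and slope zero at $y=0$. Comparing second derivatives, it suffices to show that $f(-y)>\frac89y^2(3+5y)$.

Multiply by $(1-y)^2(3-y)^2/y^2$ and expand the logarithm. The inequality becomes $C(y)>R(y)$, where
$$C(y):=\sum_{n\ge2}\gamma_ny^n,\qquad\gamma_n:=\frac{18}{n+2}-\frac{12}{n+1}+\frac2n=\frac{8n^2+4}{n(n+1)(n+2)},$$
$$R(y):=35y-26.5+(1-y)^2\Bigl(\frac54+\frac89(3+5y)(3-y)^2\Bigr).$$

Note that $C>0$. On $[0,1]$, the function $\frac89(3+5y)(3-y)^2$ is at most $24+24y$. It is also at most $30.72$, its value at $y=3/5$. The latter bound gives
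$$R(y)\le Q(y):=32y^2-29y+5.5.$$
We distinguish three ranges.

*Range $0<y\le0.3$.* The bound $24+24y$ gives
$$R(y)\le-1.25+8.5y-22.75y^2+24y^3\le-1.25+8.5y-15.5y^2.$$
The last quadratic has negative discriminant, so $R<0$.

*Range $0.3\le y\le0.6$.* The function $Q$ is convex, with $Q(0.3)=-0.32$ and $Q(0.6)=-0.38$. So $R<0$ again.

*Range $0.6\le y<1$.* The numbers $\gamma_2,\dots,\gamma_6$ are $3/2$, $19/15$, $11/10$, $34/35$, and $73/84$. For $n\ge6$ we have $\gamma_{n+1}\ge0.9\,\gamma_n$, because this is equivalent to $2n^3-14n^2+21n-27\ge0$. Hence $\gamma_n\ge1.3\cdot0.9^{n-2}$ for all $n\ge2$, with a surplus of $0.2$ at $n=2$. Therefore
$$C(y)\ge0.2y^2+\frac{1.3y^2}{1-0.9y}.$$
With $w:=y-0.85\ge-0.25$, it follows that
$$\begin{aligned}(1-0.9y)\,(C(y)-Q(y))&\ge28.62y^3-56.6y^2+33.95y-5.5\\&=0.0402575-0.23615w+(16.381+28.62w)\,w^2\\&\ge0.04-0.24|w|+9w^2.\end{aligned}$$
The last line is a quadratic in $|w|$ with negative discriminant, so it is positive. Thus $C>Q\ge R$, and (10) is proved. ∎
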